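\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\f}{\frac}
\newcommand{\he}{\hat e}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Effective one-point vertices and thermal dispersion relations\\ at any loop order in thermal AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar two-point Witten diagrams with non-derivative vertices in thermal AdS$_{d+1}$, with boundary $S^1_\beta\times\mathbb R^{d-1}$. We show that every convergent diagram, at any loop order, equals a single thermal bulk to boundary propagator integrated against a unique positive one-point vertex supported on an ideal triangle. We compute this vertex for the one-loop bench and its multi-loop generalizations, for all windings and in any $d\ge2$. This gives the thermal OPE data of the bench at every spin and twist, and a dilogarithmic closed form for conformally coupled fields in AdS$_4$. From the general representation we prove that the diagrams are analytic in the cut plane and bounded in the Regge limit, so that thermal inversion holds for every spin $J>0$. We also determine the arc term of the thermal dispersion relation exactly: it is the sum of the sectors in which only tadpoles wind the thermal circle. Finally, the winding sum of an $L$-loop diagram diverges when $L\ge2\Delta-1$, where $\Delta$ is the external dimension, and this threshold is sharp.
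\end{abstract}

\tableofcontents

\section{Introduction}

A weakly coupled field theory in thermal AdS defines conformal correlators on $S^1_\beta\times\mathbb R^{d-1}$ that can be computed from Witten diagrams. It is therefore a good place to test the analytic methods of the thermal bootstrap. These methods start from the OPE and the Kubo--Martin--Schwinger (KMS) condition. They include the thermal inversion formula \cite{Iliesiu}, thermal dispersion relations \cite{AKZ,Barrat1} and thermal Polyakov blocks \cite{Barrat2,Guo}. All of them need further input: a bound on the correlator in the Regge limit, and the value of the ``arc'' term that the discontinuity does not see. Analyticity in the cut plane was argued non-perturbatively in \cite{Iliesiu}, and is imposed on the perturbative solutions of \cite{AKZ}. Regge boundedness is an assumption in \cite{Barrat2}, where it is noted that it could fail at a fixed order of perturbation theory.

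On the bulk side, the two-point function at first order in quartic contact interactions was obtained in \cite{AKZ}. Thermal one-point functions at first order in a cubic coupling were studied in \cite{Buric}. The work closest to ours is that of Kakkar \cite{Kakkar}, who unfolded the one-loop tadpole and bench (bubble) diagrams of a cubic theory into vacuum integrals and image sums. There a coincident-point loop is reduced to an effective vertex depending on the radial coordinate, while no such reduction is found for the bench. The bench with non-zero relative winding is left as a double spectral integral of multiple series. Its OPE data and arc term are examined only at zero relative winding.

In this paper we evaluate the bench in all sectors, and then show that the structure we find holds for every graph. The results are as follows.
\begin{enumerate}
\item Each winding sector of the bench is a two-fold integral of an explicit positive density, eq.~\eqref{melon}. The same formula covers any number of parallel lines. It gives the thermal OPE at all spins and twists, eq.~\eqref{ope}, and a closed form in AdS$_4$, eq.~\eqref{dilog}.
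\item Every diagram, at any loop order, reduces to a positive effective one-point vertex on an ideal triangle, eq.~\eqref{main}.
\item The winding sum at $L$ loops diverges for $L\geq2\D-1$. For a large class of graphs it converges for all smaller $L$.
\item Every convergent diagram is analytic in the cut plane and has a finite Regge limit. Its arc term is given by a simple rule on the graph, eq.~\eqref{arcs}.
\end{enumerate}
Results 2 and 4 apply to any convergent sum of sectors, and to every graph once suitable cutoffs are introduced. We do not prove that they survive the removal of the cutoffs when ultraviolet subtractions are needed.

Several of our tools are well known. Schwinger parameters for Witten diagrams are used in \cite{Penedones,Cardona,Herderschee}, and their reading as an electrical network goes back to Bjorken (see \cite{Gopakumar}). The decomposition of a current into paths, combined with the Cauchy--Schwarz inequality, is a standard device for networks \cite{Duffin,LP}. Our representation is a thermal AdS analogue of Nakanishi's representation of Feynman integrals \cite{Nakanishi}, and its use resembles that of the Stieltjes property in \cite{Brochet}. It is different from the flat space thermal representation of Bros and Buchholz \cite{BB}. The step specific to the thermal problem is to identify the position of the effective vertex with the mean winding of a random path through the graph.

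Section \ref{sec:gen} fixes our conventions. Section \ref{sec:bench} treats the bench, section \ref{sec:all} treats general graphs, and section \ref{sec:arcs} derives the dispersion relation and its arc term. We conclude in section \ref{sec:disc}. Integrals and estimates are collected in the appendices.

\section{Generalities of thermal AdS and thermal CFT}\label{sec:gen}

\subsection{Geometry and propagators}

We set $\beta$ and the AdS radius to one, take $d\geq2$ and write $h=d/2$. Boundary points are $x=(\tau,\mathbf x)$, and $\he$ is the unit vector along $\tau$. Bulk points are $X=(z,y)$ with $y\in\mathbb R^d$, and the measure is $dX=dz\,d^dy/z^{d+1}$. Thermal AdS is the quotient by $\gamma:y\to y+\he$. The chordal distance $\xi$ and the geodesic distance $\ell$ are related by
\begin{equation}
\xi(X,X')=\f{(z-z')^2+|y-y'|^2}{zz'}=4\sinh^2\f\ell2 .
\end{equation}

The external operator $\phi$ has dimension $\D$ and the internal lines have dimensions $\D_i$. All dimensions are larger than $h$, and we write $\nu=\D-h$, $\nu_i=\D_i-h$. With $\mathcal C_\D=\G(\D)/(2\pi^h\G(\nu+1))$ the propagators are
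\begin{align}
K(x;X)&=\sqrt{\mathcal C_\D}\left(\f{z}{z^2+|x-y|^2}\right)^{\D}
=\f{\sqrt{\mathcal C_\D}}{\G(\D)\,z^\D}\int_0^\infty\f{du}{u}\,u^\D e^{-u-u|x-y|^2/z^2},\label{K}\\
G_i(X,X')&=\f{\mathcal C_{\D_i}}{\xi^{\D_i}}\,{}_2F_1\!\left(\D_i,\nu_i+\tfrac12;2\nu_i+1;-\tfrac4\xi\right)
=\int_0^\infty\f{da}{a}\,f_i(a)\,e^{-a\xi},\label{G}
\end{align}
where
\begin{equation}
f_i(a)=\f{a^h}{2\pi^h}\,e^{-2a}I_{\nu_i}(2a)>0 .
\end{equation}
The second form of $G_i$ is the Laplace transform of \eqref{kummer}. The thermal propagators $K^\beta$ and $G^\beta_i$ are the sums over images under $\gamma$.

\subsection{Winding sectors}

Consider a connected graph with $V$ bulk vertices, $E$ internal lines and $L=E-V+1$ loops. Two external lines end at the boundary points $x$ and $0$. We strip off couplings, signs and symmetry factors, and call the resulting integral $\cW(x)$. Its integrand is positive, so sums and integrals can be interchanged freely, with $+\infty$ allowed as a value.

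Orient each line $e$, including the external ones. The image sums assign to it an integer $n_e$, and a line from $a$ to $b$ depends on the $y$'s only through
\begin{equation}\label{be}
b_e=y_b-y_a-n_e\he .
\end{equation}
For the two boundary points $y$ is fixed to $x$ and $0$. The \emph{winding} $m(P)$ of a path or cycle $P$ is the sum of the $n_e$ along it, with signs given by the orientation.

Translating a bulk vertex by $\gamma$ changes the $n_e$ of the adjacent lines. This action of $\mathbb Z^V$ is free, and we use it to extend each vertex integral to all of AdS. Its orbits are the \emph{winding sectors}. They are labelled by $n\in\mathbb Z^{L+1}$, by setting $n_e=0$ on a spanning tree and on the line at $0$. Thus
\begin{equation}
\cW(x)=\sum_{n\in\mathbb Z^{L+1}}\cW_n(x),
\end{equation}
where $\cW_n$ is an integral over vacuum AdS. The sectors in which no cycle winds are images of the zero temperature diagram, and they renormalize $\D$ and the norm of $\phi$ \cite{GST}. The sum of all the other sectors is the \emph{thermal part} $\cW^{\rm th}$.

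\subsection{Thermal CFT recap}

Let $r=|x|$ and $\tau=r\eta=\f r2(w+w^{-1})$. For $r<1$ the two-point function has the OPE \cite{Iliesiu}
\begin{equation}
g(r,\tau)=\sum_{\mathcal O}a_{\mathcal O}\,r^{\D_{\mathcal O}-2\D}\,C_J^{(h-1)}(\eta),
\end{equation}
with the usual Chebyshev limit in $d=2$. The free correlator is $\zeta_{\rm EH}(\tau,\mathbf x^2)$, where
\begin{equation}
\zeta_{\rm EH}(\tau,u)=\sum_{m\in\mathbb Z}\left[(\tau+m)^2+u\right]^{-\D}
\end{equation}
is the Epstein--Hurwitz zeta function. The Regge limit is $w\to\infty$ at fixed $r$. The dispersion relation of \cite{AKZ,Barrat1} is Cauchy's formula in the $w$ plane, cut along $[-r,r]$ and along the real half-lines $|w|\geq1/r$. It reads $g=g_{\rm dr}+g_{\rm arcs}$, where $g_{\rm dr}$ is the integral of the discontinuity and $g_{\rm arcs}$ comes from $w=0,\infty$. We always use ``arc term'' in this sense.

\section{The bench}\label{sec:bench}

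\subsection{All winding sectors}

It is no harder to treat two vertices joined by $N\ge2$ lines, a diagram with $N-1$ loops. The bench is the case $N=2$. After unfolding, $\cW=\sum_{p\in\mathbb Z^N}B_p$ with
\begin{equation}
B_p(x)=\int dX\,dY\,K(x;X)\prod_{i=1}^NG_i(X,\gamma^{p_i}Y)\,K(0;Y).
\end{equation}
For $t_i\geq0$ with $\sum_it_i=1$, and for $s>0$, we define
\begin{equation}
\theta=\sum_it_ip_i,\qquad\sigma_0=\sum_it_ip_i^2-\theta^2,\qquad
\kappa=\f{s^2}{4(1+s)},\qquad\delta=\f12\Big(\sum_i\D_i-\D\Big).
\end{equation}

\head{Result 1.} \emph{If $\delta>0$ and the $p_i$ are not all equal, then}
\begin{equation}\label{melon}
B_p(x)=\int d^{N-1}t\int_0^\infty ds\;\f{\varrho(t,s)}{\left[\,|x-\theta\he|^2+(1+s)\sigma_0\right]^{\D}} .
\end{equation}
\emph{The density does not depend on $x$ or $p$. It is the convergent series of positive terms}
\begin{align}
\varrho(t,s)&=\f{\pi^{h+1/2}}{4\G(\nu+1)\,s}\sum_{j_1,\dots,j_N\geq0}F_{\delta+j_1+\dots+j_N}(s)\prod_{i=1}^N\f{t_i^{\D_i+2j_i-1}}{2\pi^h\,j_i!\,\G(\nu_i+j_i+1)},\label{series}\\
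F_b(s)&=\f{\G(b+\nu)^2\,\G(b)}{\G(b+\frac12)}\,\kappa^b\,{}_2F_1\!\left(b+\nu,b;b+\tfrac12;-\kappa\right).
\end{align}

\head{Derivation:} We insert \eqref{K} and \eqref{G} and put $a_i=t_iA$. The internal lines then combine into one, since
\begin{equation}
\sum_ia_i\,\xi(X,\gamma^{p_i}Y)=A\,\xi(X,\gamma^\theta Y)+\f{A\sigma_0}{zz'} .
\end{equation}
Let $u_1,u_2$ be the parameters of the external lines, and set
\begin{equation}
\lambda=\f1{zz'},\qquad e^\varphi=\f z{z'},\qquad s=A\left(\f{e^\varphi}{u_1}+\f{e^{-\varphi}}{u_2}\right).
\end{equation}
The integrals over $y$ and $y'$ are Gaussian. They give
\begin{equation}
\pi^d\left[u_1u_2\lambda^2(1+s)\right]^{-h}\exp\left(-\f{\lambda A\,|x-\theta\he|^2}{1+s}\right).
\end{equation}
The radial measure is $dz\,dz'(zz')^{-d-1-\D}=\frac12\lambda^{d+\D-1}d\lambda\,d\varphi$, so the $\lambda$ integral is a Gamma function. We obtain
\begin{multline}
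B_p=\f{\pi^h}{4\G(\nu+1)}\int\f{d^{N-1}t}{\prod_it_i}\f{dA}{A}\,A^{-\D}e^{2A}\prod_if_i(t_iA)\\
\times\int d\varphi\,\f{du_1du_2}{u_1u_2}\,\f{[u_1u_2(1+s)]^\nu\,e^{-u_1-u_2-2A\cosh\varphi}}{\left[\,|x-\theta\he|^2+(1+s)\sigma_0\right]^\D}.
\end{multline}
Next we substitute $u_1=Ae^\varphi/(sv)$ and $u_2=Ae^{-\varphi}/(s(1-v))$, with $0<v<1$. The measure $du_1du_2/(u_1u_2)$ becomes $ds\,dv/(sv(1-v))$. With $u=4v(1-v)$ and $Q=1/(\kappa u)$ we have $u_1u_2(1+s)=A^2Q$, and the $\varphi$ integral gives $2K_0(2A\sqrt{1+Q})$. This proves \eqref{melon} with
\begin{align}
\varrho(t,s)&=\f{\pi^h}{2\G(\nu+1)\,s\prod_it_i}\int_0^\infty\f{dA}{A}\,A^{\D-d}e^{2A}\,\cK(A,s)\prod_if_i(t_iA),\label{rhoint}\\
\cK(A,s)&=2\int_0^1\f{du}{u\sqrt{1-u}}\,Q^\nu K_0\big(2A\sqrt{1+Q}\big).\label{calK}
\end{align}
Finally we expand each $I_{\nu_i}$ in its power series. By \eqref{K0} and Euler's integral for ${}_2F_1$,
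\begin{equation}
\int_0^\infty\f{dA}{A}A^{2b+2\nu}\cK=\f{\G(b+\nu)^2}{2}\int_0^1\f{du}{u\sqrt{1-u}}\f{(\kappa u)^b}{(1+\kappa u)^{b+\nu}}=\f{\sqrt\pi}{2}F_b(s),
\end{equation}
which gives \eqref{series}. The series converges by appendix \ref{app:bounds}. For $\delta\le0$ its first term is infinite.

\head{Full diagram:} From here on $N=2$, $(p_1,p_2)=(p,q)$ and $(t_1,t_2)=(1-t,t)$. Writing $x_m^2=|x-m\he|^2$, we have
\begin{equation}\label{benchfull}
\cW^{\rm th}_{\rm bench}=\sum_{p\neq q}\int_0^1dt\int_0^\infty ds\,\f{\varrho(t,s)}{\left[(1-t)x_p^2+t\,x_q^2+st(1-t)(p-q)^2\right]^\D}.
\end{equation}
Appendix \ref{app:bounds} shows that this is finite whenever $\D_1+\D_2>\D$, in every $d\geq2$. The condition always holds for the $\phi\phi\chi$ interaction, where $\D_1=\D_\chi$ and $\D_2=\D$.

\subsection{A closed form in AdS$_4$}

Take $d=3$ and $\D=\D_1=\D_2=2$, which corresponds to conformal coupling. Then $I_{1/2}(2a)=\sinh(2a)/\sqrt{\pi a}$. The substitution $1/u=1+m^2$ in \eqref{calK}, together with \eqref{K0}, gives $\cK=\f\pi Ae^{-2A(1+2/s)}$. Hence
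\begin{equation}\label{rho4}
\varrho=\f1{4\pi^2s}\int_0^\infty\f{dA}A\sinh\big(2(1-t)A\big)\sinh(2tA)\,e^{-2A(1+2/s)}
=\f{1}{16\pi^2s}\log\left(1+\f{s^2t(1-t)}{1+s}\right).
\end{equation}
The remaining two integrals are done in appendix \ref{app:dilog}. With $a=x_p^2/(p-q)^2$ and $b=x_q^2/(p-q)^2$ the result is
\begin{equation}\label{dilog}
B_{pq}=\f{1}{16\pi^2x_p^2x_q^2}\left[\f{\pi^2}6-\Li(1-a)-\Li(1-b)-\f12\log a\log b+\f{1-a-b}2\,\Phi(a,b)\right].
\end{equation}
Here $\Phi$ is the one-loop triangle function \cite{UD}. For $a=Z\bar Z$ and $b=(1-Z)(1-\bar Z)$ it is
\begin{equation}
\Phi=\f1{Z-\bar Z}\left[2\Li(Z)-2\Li(\bar Z)+\log(Z\bar Z)\log\f{1-Z}{1-\bar Z}\right],\qquad Z=\f{\tau+i|\mathbf x|-p}{q-p}.
\end{equation}

\subsection{Thermal OPE data}

Return to general dimensions. Let $d\rho$ denote the sum over $p\neq q$ of $\varrho\,dt\,ds$, and let $R^2=\theta^2+(1+s)\sigma_0$. The denominator in \eqref{benchfull} is then $r^2+R^2-2\theta\tau$. Odd powers of $\tau$ cancel under $(p,q)\to(-p,-q)$, and we get
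\begin{equation}\label{tauexp}
\cW^{\rm th}_{\rm bench}=\sum_{k\ \rm even}\f{(2\tau)^k(\D)_k}{k!}\int d\rho\,\f{\theta^k}{(r^2+R^2)^{\D+k}} .
\end{equation}
Since $R^2\geq|\theta|$, each integral is bounded by the one with $k=0$. We can therefore expand at small $r$ term by term.

If $pq\neq0$ then $R\geq1$, and the integrals are power series in $r^2$. Non-analytic terms come only from the sectors $p=0$ and $q=0$. For $p=0$ we have $\theta=tq$ and $R^2=q^2\omega$, with $\omega=t+st(1-t)$. Appendix \ref{app:bounds} shows that near $\omega=0$ the measure $t^k\varrho\,dt\,ds$ has the convergent expansion $\sum_jc^{(2)}_{k,j}\,\omega^{\D_2+k+j-1}d\omega$, where
\begin{equation}\label{ckj}
c^{(2)}_{k,j}=\int_0^\infty ds\;\f1{j!}\,\partial_t^j\left[\f{t^{1-\D_2}\varrho(t,s)}{(1+(1-t)s)^{\D_2+k+j}}\right]_{t=0}.
\end{equation}
The sector $q=0$ gives coefficients $c^{(1)}_{k,j}$, obtained by exchanging $\D_1$ and $\D_2$. We do the $\omega$ integral with \eqref{beta}, and the sum over the remaining winding gives a zeta function. The asymptotic expansion at small $r$ and fixed $\eta$ is then
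\begin{multline}\label{ope}
\cW^{\rm th}_{\rm bench}\sim\sum_{k\ \rm even}\sum_{j\geq0}\f{(2\tau)^k}{k!}\,r^{2j}\Bigg[\f{(-1)^j(\D)_{k+j}}{j!}\;{\rm f.p.}\!\int\f{d\rho\;\theta^k}{R^{2(\D+k+j)}}\\
+\sum_{i=1,2}2\zeta(2\D_i+k+2j)\,\f{\G(\D_i+k+j)\,\G(\D-\D_i-j)}{\G(\D)}\,c^{(i)}_{k,j}\,r^{2\D_i-2\D}\Bigg].
\end{multline}
The finite part is taken in each sector by restricting to $R^2>\epsilon$ and dropping powers and logarithms of $\epsilon$. When $n=\D_i-\D+j$ is a non-negative integer, \eqref{beta} shows that $\G(-n)$ must be replaced by
\begin{equation}\label{logrule}
\f{(-1)^n}{n!}\left[\psi(n+1)-\psi(\D+k+n)-\log r^2\right].
\end{equation}
The first line of \eqref{ope} is the tower $[\phi\phi]_{n,J}$. The second line contains the double traces of the two fields in the loop. The coefficient of any given spin and twist is a finite sum of these terms, by \eqref{gegen}.

\head{Anomalous dimensions:} As a check, take the interaction $\frac g2\phi^2\chi$, for which the bench enters as $g^2\cW_{\rm bench}$. Let $\D_\chi-\D$ be non-integer and $J>0$. In the free correlator the coefficient of $(2\tau)^J/J!$ at leading twist is $2\zeta(2\D+J)(\D)_J$. Comparing with the logarithm in \eqref{logrule}, the zeta function cancels, as it must for zero temperature data. We find
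\begin{equation}
\gamma_{0,J}=-2g^2c^{(2)}_{J,0}=-2g^2\int_0^\infty ds\,\f{\left[t^{1-\D}\varrho(t,s)\right]_{t=0}}{(1+s)^{\D+J}} .
\end{equation}
Large $J$ is controlled by small $s$, and so by the first term of \eqref{series}. With $\delta=\D_\chi/2$ this gives
\begin{equation}
\gamma_{0,J}\simeq-\f{g^2\,\G(\delta+\nu)^2\,\G(\delta)^2}{16\pi^h\,\G(\nu+1)^2\,\G(\D_\chi-h+1)}\,\f1{J^{\D_\chi}}
=-\f{2f_{\phi\phi\chi}^2\,\G(\D)^2\,\G(\D_\chi)}{\G(\D-\delta)^2\,\G(\delta)^2}\,\f1{J^{\D_\chi}},
\end{equation}
where we used \eqref{fope}. This is the known large spin result \cite{FKPS,KZ}, including its normalization. Anomalous dimensions at finite spin are also available from the vacuum theory \cite{Liu}. The specifically thermal data are the one-point coefficients. At leading twist the bench contributes
\begin{equation}
a^{(1)}_{0,J}=g^2\f{(\D)_J}{(h-1)_J}\left[{\rm f.p.}\!\int\f{d\rho\;\theta^J}{R^{2\D+2J}}+2\zeta(2\D+J)\big(\psi(1)-\psi(\D+J)\big)c^{(2)}_{J,0}\right].
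\end{equation}

\section{Effective one-point vertices at any loop order}\label{sec:all}

The kernel in \eqref{melon} is a bulk to boundary propagator ending at the point $(\sqrt\sigma,\theta\he)$, with $\sigma=(1+s)\sigma_0$. We now show that every graph has this form.

\subsection{The representation}

Let $\{\theta\}$ be the fractional part of $\theta$, and define
\begin{equation}
\mathcal H=\big\{(\theta,\sigma):\ \sigma\geq\{\theta\}(1-\{\theta\})\big\},\qquad\mathcal T=\mathcal H\cap\{0\leq\theta<1\}.
\end{equation}
In the half plane with coordinates $(\theta,z=\sqrt\sigma)$, the region $\mathcal H$ lies above the semicircles that join neighbouring integers. It is the hyperbolic convex hull of the thermal images of $\phi(0)$. The region $\mathcal T$ is the ideal triangle with vertices $0$, $1$ and $\infty$.

\head{Result 2.} \emph{For every graph and every sector there is a positive measure $\rho_n$ on $\mathcal H$ such that}
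\begin{equation}\label{sector}
\cW_n(x)=\int_{\mathcal H}\f{d\rho_n(\theta,\sigma)}{\left[\,|x-\theta\he|^2+\sigma\right]^\D}.
\end{equation}
\emph{The sum $\rho$ of these measures over the thermal sectors is periodic in $\theta$, and}
\begin{equation}\label{main}
\cW^{\rm th}(x)=\int_{\mathcal T}d\rho\;\zeta_{\rm EH}(\tau-\theta,\mathbf x^2+\sigma)
=\int_{\mathcal T}\f{d\rho}{\sqrt{\mathcal C_\D}\,\sigma^{\D/2}}\;K^\beta\big(x;(\sqrt\sigma,\theta\he)\big).
\end{equation}
\emph{If $\cW^{\rm th}$ is finite at one point, then it is finite at all $x\notin\mathbb Z\he$, and it determines $\rho$ uniquely.}

\medskip\noindent We derive this in four steps.

\head{The Gaussian integral:} By \eqref{K} and \eqref{G}, the integrand of $\cW_n$ is a positive superposition of functions $e^{-S}$, with
\begin{equation}
S=\sum_e\alpha_e|b_e|^2,\qquad\alpha_e=\f{a_e}{z_az_b}\ \ \text{(internal lines)},\qquad\alpha_e=\f{u_e}{z^2}\ \ \text{(external lines)}.
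\end{equation}
The integral over the $y$'s is $\pi^{hV}U(\alpha)^{-h}e^{-S_{\min}}$. The determinant $U$ is homogeneous of degree $V$ and does not depend on $x$ or $n$.

Regard the $\alpha_e$ as conductances. Let $\varphi$ be the potential that equals $0$ at the boundary point $0$, equals $1$ at the boundary point $x$, and is harmonic at the bulk vertices. Write $\nabla_e\varphi=\varphi_b-\varphi_a$ and
\begin{equation}\label{theta}
c=\sum_e\alpha_e(\nabla_e\varphi)^2,\qquad i_e=\f{\alpha_e\nabla_e\varphi}{c},\qquad\theta=\sum_ei_en_e .
\end{equation}
Then $c$ is the total conductance and $i_e$ is a unit current from $0$ to $x$. Put $y=\varphi x+y'$, where $y'$ vanishes at both boundary points. Harmonicity gives $\sum_e\alpha_e\nabla_e\varphi\,\nabla_ey'=0$, so
\begin{equation}
S=c|x|^2-2c\,\theta\tau+\sum_e\alpha_e|\nabla_ey'-n_e\he|^2 .
\end{equation}
The last term does not contain $x$. Therefore
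\begin{equation}\label{Smin}
S_{\min}=c\left[\,|x-\theta\he|^2+\sigma\right],
\end{equation}
where $\sigma$ is independent of $x$. Both $\theta$ and $\sigma$ are homogeneous of degree zero in $\alpha$. As functions of $n$, $\theta$ is linear and $\sigma$ is quadratic.

\head{The support:} Start a walker at $0$. At each vertex let it choose among the lines that carry current away, with probability proportional to that current. The potential increases strictly along the walk, and the current is conserved at the bulk vertices. The walker thus reaches $x$ along a self-avoiding path $P$. By induction on the vertices in order of increasing potential, it uses the line $e$ with probability $|i_e|$. Comparing with \eqref{theta},
\begin{equation}\label{mean}
\theta=\langle m(P)\rangle .
\end{equation}
Along $P$ the signed sum of the vectors \eqref{be} is $x-m(P)\he$, and $\sum_{e\in P}|\nabla_e\varphi|=1$. For any values of the $y$'s, the Cauchy--Schwarz inequality gives
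\begin{equation}
|x-m(P)\he|^2\leq\sum_{e\in P}\f{|b_e|^2}{|\nabla_e\varphi|}.
\end{equation}
We average over $P$ and use $|i_e|/|\nabla_e\varphi|=\alpha_e/c$. The result is
\begin{equation}
|x-\theta\he|^2+{\rm Var}(m)\leq S/c .
\end{equation}
Minimizing over the $y$'s gives $\sigma\geq{\rm Var}(m)$. Since $m$ is an integer, $\langle(m-k)(m-k-1)\rangle\geq0$ for $k=\lfloor\theta\rfloor$. This says that ${\rm Var}(m)\geq\{\theta\}(1-\{\theta\})$, so $(\theta,\sigma)\in\mathcal H$. In a thermal sector some cycle winds, so the $b_e$ cannot all vanish, and $\sigma>0$.

\head{The overall scale:} Write $z_v=\lambda^{-1/2}\hat z_v$, with $\hat z=1$ at one chosen vertex, and keep $a_e,u_e$ fixed. Then $\alpha=\lambda\hat\alpha$. The factor $\lambda^{hV}$ from the AdS measure cancels against $U^{-h}$, and the external lines supply $\lambda^\D$. The remaining factors do not depend on $\lambda$. Integrating $\lambda^{\D-1}e^{-S_{\min}}$ over $\lambda$ gives
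\begin{equation}\label{M}
\cW_n(x)=\int\f{dM(\hat\alpha)}{\left[\,|x-\theta_n(\hat\alpha)\he|^2+\sigma_n(\hat\alpha)\right]^\D}.
\end{equation}
The measure $M$ is positive and non-zero, and it is independent of $x$ and $n$. It vanishes on sets of Lebesgue measure zero, because at fixed $\hat z$ each $\hat\alpha_e$ is proportional to its own Schwinger parameter. We define $\rho_n$ as the image of $M$ under $(\theta_n,\sigma_n)$, which proves \eqref{sector}. A unit change of the winding on the line at $x$ shifts $\theta$ by one and leaves $\sigma$ unchanged. Summing over the thermal sectors then gives \eqref{main}.

\head{Finiteness and uniqueness:} The bracket in \eqref{sector} is the squared Euclidean distance from $x$ to a point of $\mathcal H$, and $\mathcal H$ meets the boundary only at $\mathbb Z\he$. For two points outside $\mathbb Z\he$, the ratio of the brackets is therefore bounded on $\mathcal H$. So any sum of sectors that is finite at one point is finite at all of them.

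An inverse Laplace transform in $\mathbf x^2$ recovers $\int_{\mathcal H}d\rho\,e^{-c[(\tau-\theta)^2+\sigma]}$ for all $c>0$ and all real $\tau$. Up to the factor $e^{-c\tau^2}$, this is the Laplace transform of $\rho$ in the variables $(\theta,\theta^2+\sigma)$, known on an open set. It determines $\rho$. This completes the derivation.

\medskip
The region $\mathcal T$ cannot be made smaller, since the bench sector $(p,q)=(0,1)$ has positive density throughout its interior. Note that our vertex absorbs one of the two external legs. The vertices of \cite{Kakkar} instead join two external legs and act as a $z$-dependent mass. Section \ref{sec:arcs} shows that the arc term is built from vertices of that kind.

\subsection{Cutoffs}\label{sec:cut}

The derivation allows cutoffs that make every graph finite. Restrict the internal parameters to $a_e<a_{\max}$, and weight each vertex by
\begin{equation}
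\f{e^{-\epsilon^2/z^2}}{(1+z^2/z_0^2)^{k}}=\f{(z_0/z)^{2k}}{\G(k)}\int_0^\infty du\,u^{k-1}e^{-u}\,e^{-(uz_0^2+\epsilon^2)/z^2}.
\end{equation}
Each thermal propagator is then bounded by powers of the radial coordinates, and so is its integral over $y$. We integrate over the $y$'s along a spanning tree rooted at $x$. The radial integrals that remain converge for large enough $k$.

The last exponential above adds a non-negative constant to $S$, which can only increase $\sigma$. The powers of $z$ change the exponent in \eqref{sector} from $\D$ to $\D+kV$. With this change, \eqref{sector} and Result 4 below hold for every graph, including graphs with non-derivative counterterms.

\subsection{Convergence of the winding sum}

We now remove the cutoffs. The region $z\gg1$, where the thermal circle is small, limits the loop order.

\head{Result 3.} \emph{(a) For every graph with $L\geq1$ loops and $L\geq2\D-1$, the thermal part is infinite.}

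\emph{(b) Let the amputated graph be one-particle irreducible. Suppose that each of its connected subgraphs, with $E'\geq1$ lines and $V'$ vertices, satisfies the ultraviolet power counting condition}
\begin{equation}\label{UV}
(d-1)E'<(d+1)(V'-1),
\end{equation}
\emph{and that $\D_e>d+\frac12(\D+L)$ on all internal lines. Then the thermal part is finite if and only if $L<2\D-1$.}

\head{Derivation:} The bracket in \eqref{M} is at most $C(\hat\alpha)(1+|n|^2)$. Restrict $\hat\alpha$ to a set of positive measure on which $C$ is bounded. This gives $\cW_n\geq{\rm const}\,(1+|n|^2)^{-\D}$. The thermal sectors are all of $\mathbb Z^{L+1}$ except for one line, so their sum diverges when $2\D\leq L+1$. This proves (a). Part (b) is proved in appendix \ref{app:conv}.

\medskip
The argument for (a) is unchanged by the cutoff $a_{\max}$. The divergence is thus an infrared one, similar to Linde's problem in hot gauge theories \cite{Linde}. Part (b) supplies convergent diagrams at every loop order. For example, in a cubic theory every subgraph of a one-particle irreducible two-point graph has $2E'\leq3V'-2$, which implies \eqref{UV} for $d=2$. So in $\phi^3$ theory in AdS$_3$ all such $L$-loop graphs have a finite thermal part when $\D>L+4$.

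\section{Relation to the thermal bootstrap: $g_{\rm dr}$ and $g_{\rm arcs}$}\label{sec:arcs}

\subsection{The dispersion relation and its arc term}

Let $\cW$ now denote any finite-valued sum of sectors of a graph, for example its thermal part. Fix $0<r<1$ and put $\tau_0=(1+r^2)/2$. The cuts of the $w$ plane map to the real half-lines $|\tau|\geq\tau_0$. We define
\begin{equation}\label{dr}
\cW_{\rm dr}(r,\tau)=\lim_{\Lambda\to\infty}\int\f{d\tau'}{2\pi i}\,\varsigma(\tau'/\Lambda)\,\f{\cW(r,\tau'+i0)-\cW(r,\tau'-i0)}{\tau'-\tau}.
\end{equation}
Here $\varsigma$ is any smooth function of compact support that equals one near the origin, and the discontinuity is a distribution. For an even function of $\tau$ the two cuts combine to give the kernel
\begin{equation}
\f{d(\tau'^2)}{\tau'^2-\tau^2}=\f{2w^2(1-w'^4)\,dw'}{w'(w'^2-w^2)(1-w^2w'^2)},
\end{equation}
so \eqref{dr} is the dispersive integral of \cite{AKZ,Barrat1}. We call a sector \emph{unwound} if every self-avoiding path from $0$ to $x$ has winding zero.

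\head{Result 4.} \emph{The function $\cW(r,\tau)$ is analytic in the cut $\tau$ plane and obeys}
\begin{equation}\label{bound}
|\cW(r,\tau)|\leq\cW(r,0)\left(\f{|\tau|}{|{\rm Im}\,\tau|}\right)^{\D}.
\end{equation}
\emph{The limit \eqref{dr} exists, and $\cW=\cW_{\rm dr}+\cW_{\rm arcs}$ with}
\begin{equation}\label{arcs}
\cW_{\rm arcs}(r)=\lim_{\tau\to\infty}\cW(r,\tau)=\sum_{n\ \rm unwound}\cW_n(r).
\end{equation}
\emph{The limit is taken along any non-real ray, and the sum runs over the unwound sectors contained in $\cW$.}

\head{Analyticity and the Regge limit:} With $R^2=\theta^2+\sigma$, the bracket in \eqref{sector} equals $(r^2+R^2)(1-\tau v)$, where $v=2\theta/(r^2+R^2)$. On $\mathcal H$ we have $R^2\geq\max(|\theta|,\theta^2)$. The first bound gives $|v|\leq1/\tau_0$ for $|\theta|\le1$. The second gives the same for $|\theta|\geq1$, because $(|\theta|-1)(|\theta|-r^2)\geq0$. Hence
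\begin{equation}\label{stieltjes}
\cW(r,\tau)=\int_{-1/\tau_0}^{1/\tau_0}\f{d\mu_r(v)}{(1-\tau v)^\D}.
\end{equation}
The measure $\mu_r$ is positive. Its total mass is $\cW(r,0)$, which is the value at a Euclidean point and is finite. Analyticity in the cut plane follows. For real $v$ we have $|1-\tau v|\geq|{\rm Im}\,\tau|/|\tau|$, which gives \eqref{bound}. By dominated convergence, $\cW$ tends to $\mu_r(\{0\})$ along non-real rays. The Regge limit is therefore the part of the effective vertex that sits exactly at $\theta=0$.

\head{The dispersion relation:} The bound \eqref{bound} implies that the boundary values in \eqref{dr} exist as distributions \cite[Theorem 3.1.11]{Hormander}. Extend $\varsigma$ to the complex plane by
\begin{equation}
\tilde\varsigma(u_1+iu_2)=\varsigma(u_2)\sum_{j=0}^k\f{(iu_2)^j}{j!}\,\varsigma^{(j)}(u_1),\qquad k>\D+1 .
\end{equation}
Then $\bar\partial\tilde\varsigma$ has compact support, vanishes near $u=0$, and is $O(|{\rm Im}\,u|^k)$. Apply the Cauchy--Pompeiu formula to $\tilde\varsigma(\tau'/\Lambda)\cW(r,\tau')$. For large $\Lambda$ it expresses $\cW(r,\tau)$ as the integral in \eqref{dr} plus
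\begin{equation}
-\f1\pi\int d^2u\;\f{\bar\partial\tilde\varsigma(u)}{u-\tau/\Lambda}\,\cW(r,\Lambda u).
\end{equation}
By \eqref{bound} the integrand is bounded uniformly in $\Lambda$. As $\Lambda\to\infty$ this term tends to $\mu_r(\{0\})\,\tilde\varsigma(0)=\mu_r(\{0\})$, uniformly for $\tau$ in compact sets.

\head{The arc term:} It remains to find the mass at $\theta=0$. In an unwound sector, \eqref{mean} gives $\theta_n=0$ for all conductances. The whole of $\cW_n$ then contributes, and it depends only on $r$.

In any other sector some self-avoiding path $P$ has $m(P)\neq0$. Give the lines of $P$ unit conductance and let all other conductances tend to zero. The current concentrates on $P$, so $\theta_n\to m(P)$. Thus $\theta_n$ is a rational function of the conductances that does not vanish identically. Its zero set has Lebesgue measure zero, and so has zero measure under $M$. Such a sector does not contribute, which proves \eqref{arcs}.

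\subsection{Consequences}

\head{Inversion formula:} The arc term does not depend on $\eta$, so it affects only spin zero. Projecting \eqref{dr} on $C_J^{(h-1)}(\eta)$ expresses the partial wave of spin $J$ through the discontinuity. This is the Froissart--Gribov step in the inversion formula of \cite{Iliesiu}. It therefore holds for every $J>0$, at any loop order.

\head{Arcs come from tadpoles:} Call the union of all self-avoiding paths from $0$ to $x$ the \emph{core} of the graph. If we add an auxiliary line from $0$ to $x$, the core together with this line is a two-connected component. The rest of the graph consists of \emph{tadpoles}, each attached to the core at a single vertex.

By Menger's theorem, any cycle in the core can be joined to $0$ and to $x$ by two disjoint paths. Going round the cycle in either direction gives two self-avoiding paths from $0$ to $x$. Their windings differ by the winding of the cycle. So a sector is unwound exactly when all the $n_e$ on the core can be set to zero, while the windings inside the tadpoles are arbitrary. By translation invariance, a tadpole summed over its windings is a function of $z$ alone. We arrive at the following rule.

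\begin{quote}
\emph{The arc term of a diagram is its core evaluated in vacuum AdS, with each tadpole replaced by its thermal value as a $z$-dependent vertex. If the graph has no tadpoles, the arc term of its thermal part is zero.}
\end{quote}

In particular, the thermal part \eqref{benchfull} of the bench is fixed by its discontinuity alone, including its spin zero data.

\head{The $\phi\phi\chi$ theory at order $g^2$:} Let $\D$ be the physical dimension, normalize $\phi$ canonically at zero temperature, and cancel the zero temperature tadpole. Then
\begin{equation}
g=\zeta_{\rm EH}(\tau,\mathbf x^2)+g^2\,\cW^{\rm th}_{\rm bench}+\tfrac12g^2\,\cW^{\rm th}_{\rm tad}+O(g^4).
\end{equation}
Only the free term and the tadpole have arcs. By \eqref{mellin} the loop in the tadpole is $\int\f{da}{2\pi i}\,2\zeta(2a)\tilde G(a)z^{2a}$. The $\chi$ propagator divides $z^{2a}$ by $(\D_\chi-2a)(\D_\chi+2a-d)$, and the last bulk integral is \eqref{KK}. For $\D_\chi>d-1$ all these steps converge on the line $d-1<2\,{\rm Re}\,a<\min(\D_\chi,2\D-1)$. The complete arc term is
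\begin{multline}
g_{\rm arcs}(r)=\f1{r^{2\D}}+\f{g^2}{2^{d+2}\pi^h\G(\D)\G(\nu+1)}\int\f{da}{2\pi i}\,\f{\zeta(2a)\,\G(a)^2\,\G(\D-a)^2}{(\D_\chi-2a)(\D_\chi+2a-d)}\\
\times\f{\G(a-h+\frac12)\,\G(\D+a-h)}{\G(a+\frac12)\,\G(\D+a-d+1)}\;r^{2a-2\D}+O(g^4).
\end{multline}
If the $\chi$ propagator is removed and $g^2$ is replaced by $-\lambda_0$, the integrand becomes the thermal Mellin amplitude of the $\lambda_0\phi^4/4!$ vertex, eqs.~(1.4) and (1.5) of \cite{AKZ}. This is a further check of the normalizations.

\section{Discussion and Conclusions}\label{sec:disc}

We have shown that scalar two-point diagrams in thermal AdS share one form at all loop orders: a positive one-point vertex on an ideal triangle, probed by one bulk to boundary propagator. KMS periodicity is the periodicity of this vertex. The position of the cuts follows from its support, and the arc term is its mass on the line $\theta=0$. For the bench we found the vertex explicitly and obtained from it the thermal OPE data at all spins and twists.

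Some questions remain open. When a diagram needs ultraviolet subtractions, Results 2 and 4 hold at finite cutoff. The counterterms enter with both signs, however, and we have no bound that is uniform as the cutoff is removed. The condition on the internal dimensions in Result 3(b) is only sufficient, and the bench shows that it can be weakened. We have also not determined the additional remainder that arises in \cite{Barrat2,Guo} when the OPE is interchanged with the dispersive integral and the image sum.

Derivative couplings and spinning fields spoil the positivity we used, and they can produce growth in the Regge limit \cite{AKZ}. It would be useful to find the corresponding rule for their arc terms. Finally, Result 3(a) shows that at fixed $\D$ the loop expansion needs an infrared resummation beyond a definite order. The effective vertices may be a convenient way to organize it.

\appendix

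\section{Useful formulae}

We use the following standard relations:
\begin{equation}\label{kummer}
e^{-2a}I_\nu(2a)=\f{a^\nu}{\G(\nu+1)}\,{}_1F_1\!\left(\nu+\tfrac12;2\nu+1;-4a\right),
\end{equation}
\begin{equation}\label{K0}
\int_0^\infty\f{dA}{A}A^{2b}K_0(2Ac)=\f{\G(b)^2}{4c^{2b}},\qquad
\int_0^\infty dm\,K_0\big(2A\sqrt{c^2+m^2}\big)=\f{\pi e^{-2Ac}}{4A},
\end{equation}
\begin{equation}\label{gegen}
\f{(2\eta)^k}{k!}=\sum_{J+2l=k}\f{h-1+J}{l!\,(h-1)_{J+l+1}}\,C_J^{(h-1)}(\eta).
\end{equation}
For $b>0$, $0<\epsilon<\omega_0$ and $b-c\notin\mathbb Z_{\geq0}$,
\begin{equation}\label{beta}
\int_0^{\omega_0}\f{\omega^{b-1}d\omega}{(\epsilon+\omega)^c}=\f{\G(b)\G(c-b)}{\G(c)}\,\epsilon^{b-c}+\sum_{n\geq0}\f{(-\epsilon)^n(c)_n}{n!}\,\f{\omega_0^{\,b-c-n}}{b-c-n}.
\end{equation}
As $b-c\to n$ the two poles cancel. They leave the term
\begin{equation*}
\f{(-\epsilon)^n(c)_n}{n!}\left[\psi(n+1)-\psi(c+n)+\log\f{\omega_0}{\epsilon}\right].
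\end{equation*}

From \eqref{G}, the Mellin transform of the propagator of dimension $\D$ is
\begin{equation}\label{mellin}
\tilde G(a)=\int_0^\infty d\xi\,\xi^{a-1}G=\f{4^{a-h}\,\G(a)\,\G(\D-a)\,\G(a-h+\frac12)}{2\pi^{h+1/2}\,\G(\D+a-d+1)},\qquad h-\tfrac12<{\rm Re}\,a<\D .
\end{equation}
The three-point integral of \cite{Freedman} gives, for $0<{\rm Re}\,a<\D$,
\begin{equation}\label{KK}
\int dX\,K(x;X)K(0;X)\,z^{2a}=\f{\G(\D+a-h)\,\G(a)^2\,\G(\D-a)}{4\G(\nu+1)\,\G(\D)\,\G(2a)}\,|x|^{2a-2\D}.
\end{equation}
For the coupling $\frac g2\phi^2\chi$, with $\delta=\D_\chi/2$, it also gives
\begin{equation}\label{fope}
f_{\phi\phi\chi}=-g\,\f{\pi^h}2\,\mathcal C_\D\sqrt{\mathcal C_{\D_\chi}}\;\f{\G(\delta+\nu)\,\G(\delta)^2\,\G(\D-\delta)}{\G(\D)^2\,\G(\D_\chi)}.
\end{equation}

\section{Bounds on the density}\label{app:bounds}

Below, $C$ denotes constants that depend only on the dimensions and on the exponents chosen. Let $\Sigma=\sum_i\D_i$, $\delta>0$ and $\mu>h+\frac12$. We first show that
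\begin{equation}\label{lemma}
\int_0^\infty\f{dA}A\,A^{\D-d}\min(A^\Sigma,A^\mu)\,e^{2A(1+1/s)}\,\cK(A,s)\leq C\,s^{2\delta}(1+s)^{\mu-h-\frac12-2\delta}.
\end{equation}
In \eqref{calK} we have $Q\geq1/\kappa$, so $\sqrt{1+Q}\geq1+2/s$. Also $K_0(u)\leq\sqrt{\pi/2u}\,e^{-u}$. Hence for $m>\frac12$
\begin{equation}
\int_0^\infty\f{dA}A\,A^me^{2A(1+1/s)}K_0\big(2A\sqrt{1+Q}\big)\leq C(1+Q)^{-1/4}\big(\sqrt{1+Q}-1\big)^{\frac12-m}.
\end{equation}
We use $m=\D-d+\Sigma$ for $Q\geq1$ and $m=\D-d+\mu$ for $Q\leq1$. After multiplying by $Q^\nu$, the result is at most $C\Psi(Q)$. Here $\Psi=Q^{-\delta}$ for $Q\geq1$ and $\Psi=Q^{-(\mu-h-1/2)}$ for $Q\le1$. Both exponents are negative, so $\Psi(1/(\kappa u))\leq u^\epsilon\Psi(1/\kappa)$ for some $\epsilon>0$. The $u$ integral then converges and gives \eqref{lemma}.

\head{Finiteness:} We have $f_i(t_iA)\leq Ct_i^h\min(A^{\D_i},A^h)$. So \eqref{lemma} with $\mu=Nh$ shows that \eqref{rhoint}, and hence \eqref{series}, is finite. For the bench it gives
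\begin{equation}
\varrho\leq C\,[t(1-t)]^{h-1}s^{2\delta-1}(1+s)^{h-\frac12-2\delta}.
\end{equation}
Take $\mathbf x^2=1$ and choose $b$ with $h-\frac12<b<\min(h,\D-\frac12)$. At fixed $n=q-p$, the sum over $p$ of the kernel in \eqref{benchfull} is at most
\begin{equation}
C(1+\sigma)^{\frac12-\D}\leq C\sigma^{-b},\qquad\sigma=(1+s)\,t(1-t)\,n^2 .
\end{equation}
The sum over $n\neq0$ converges since $b>\frac12$. The $t$ integral converges since $b<h$, and the $s$ integral since $b>h-\frac12$ and $\delta>0$.

\head{Expansion at small $\omega$:} Let $t$ be complex with $|t|\leq1/(2+2s)$. The power series of the Bessel functions give
\begin{equation}
|I_{\nu_1}(2(1-t)A)|\leq Ce^{2A(1+|t|)}\min(A^{\nu_1},A^{-1/2}),\qquad
|t^{-\nu_2}I_{\nu_2}(2tA)|\leq CA^{\nu_2}e^{2A|t|}.
\end{equation}
Apply \eqref{lemma} with $\mu=\D_2+h-\frac12$, which is allowed since $\D_2>1$. It shows that $\hat\varrho=t^{1-\D_2}\varrho$ is analytic in this disc, with
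\begin{equation}
|\hat\varrho|\leq Cs^{2\delta-1}(1+s)^{\D_2-1-2\delta}.
\end{equation}
For $|\omega|\leq\frac14$, the small root $t(\omega)$ of $\omega=t+st(1-t)$ is analytic. It satisfies $|t|\leq2|\omega|/(1+s)$ and $|t'(\omega)|\leq C/(1+s)$. For real $\omega$ in this range it is the only root in $(0,1)$, since $t\leq\omega$. The density of $t^k\varrho\,dt\,ds$ in the variable $\omega$ is therefore
\begin{equation}
\omega^{\D_2+k-1}\int_0^\infty ds\,\Big(\f t\omega\Big)^{\D_2+k-1}\hat\varrho(t,s)\,t'(\omega).
\end{equation}
The integrand is bounded by a constant times $s^{2\delta-1}(1+s)^{-1-2\delta}$, so the integral is analytic for $|\omega|<\frac14$. We write its Taylor coefficients as contour integrals in $\omega$ and change variable to $t$. This gives \eqref{ckj}.

\section{The AdS$_4$ integral}\label{app:dilog}

Insert \eqref{rho4} in \eqref{benchfull} and set $u=1/(st)$, $v=1/(s(1-t))$. Then $dt\,ds/s=du\,dv/(u+v)^2$ and $st(1-t)=1/(u+v)$. We get $B_{pq}=H/(16\pi^2x_p^2x_q^2)$, with
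\begin{equation}
H=ab\int_0^\infty\!\!\int_0^\infty\f{du\,dv}{(1+au+bv)^2}\,\log\f{(1+u)(1+v)}{u+v+uv}.
\end{equation}
Define $D=1+au$, $P=D(1+u)-bu$ and $Y=1+P/(bu)$. The $v$ integral is elementary:
\begin{equation}
H=\int_0^\infty du\left[\f{a\log(D/b)}{D-b}-\f aD\log\f u{1+u}-\f{a(1+u)}P\log Y\right].
\end{equation}
In the last term we use $2a(1+u)=P'+(a+b-1)$. The second piece gives $\frac12(1-a-b)\Phi$, because
\begin{equation}
\int_0^\infty du\,\f{\log Y}P=\int_0^\infty\!\!\int_0^\infty\f{du\,dv}{(u+v+uv)(1+au+bv)}=\Phi(a,b)
\end{equation}
is the Feynman parameter integral of the triangle \cite{UD}. For the other terms we cut off the integral at $u=e^\Lambda$, and write $\alpha=\log a$, $\beta'=\log b$. Up to terms that vanish as $\Lambda\to\infty$,
\begin{align}
\int du\,\f{a\log(D/b)}{D-b}&=\tfrac12(\Lambda+\alpha-\beta')^2+\tfrac{\pi^2}6+\Li(1-1/b),\\
-\int du\,\f aD\log\f u{1+u}&=\tfrac{\pi^2}6-\Li(1-a),\\
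-\f12\int du\,\f{P'}P\log Y&=-\tfrac12\Lambda^2-\Lambda(\alpha-\beta')-\tfrac12\alpha^2+\tfrac12\alpha\beta'-\tfrac{\pi^2}6 .
\end{align}
The last line follows from $d\log P=d\log u+d\log(Y-1)$ and $Y=(1+au)(1+u)/(bu)$. The cutoff cancels in the sum. Using $\Li(1-b)+\Li(1-1/b)=-\frac12\log^2b$ we obtain \eqref{dilog}.

\section{Convergence of multi-loop diagrams}\label{app:conv}

We prove that the thermal part is finite under the assumptions of Result 3(b) when $L<2\D-1$. Here the vertices are integrated over thermal AdS. Let $X_1$ and $X_2$ be the vertices attached to $x$ and $0$. For given windings, let $\ell_e$ be the geodesic length of the internal line $e$, and put $\Lambda=\sum_e\ell_e$.

\head{Spanning trees:} Edmonds' theorem \cite{Edmonds} states that a vector $q_e\geq0$ is a convex combination of indicator vectors of forests if $\sum_{e\in\G'}q_e\leq V'-1$ for every connected subgraph $\G'$. By \eqref{UV} this applies to a constant vector slightly larger than $\f{d-1}{d+1}$. Extend each forest to a spanning tree. We obtain probabilities $w_T$ on spanning trees such that
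\begin{equation}
q_e=\sum_{T\ni e}w_T>\f{d-1}{d+1},\qquad\sum_e(1-q_e)=L .
\end{equation}
For any $F_e\geq0$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\prod_eF_e\leq\sum_Tw_T\prod_{e\in T}F_e^{1/q_e}.
\end{equation}

\head{Moving to one vertex:} The graph is one-particle irreducible, so every vertex is joined to $X_1$ by two paths with no common line. Its distance from $X_1$ in thermal AdS is thus at most $\Lambda/2$. The gradients of $\log K$ and $\log z$ have norms $\D$ and $1$. Hence
\begin{equation}
K^\beta(0;X_2)\leq e^{\D\Lambda/2}K^\beta(0;X_1),\qquad Z_e\equiv\max(1,z_a,z_b)\leq e^{\Lambda/2}\max(1,z_1).
\end{equation}
In a thermal sector there is a closed curve through $X_1$, of length at most $2\Lambda$, that winds the thermal circle. So $z_1^{-2}\leq\xi(X_1,\gamma^nX_1)\leq e^{2\Lambda}$ for some $n\neq0$, and $e^{-\Lambda}\leq\min(1,z_1)$.

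Choose $0<\epsilon<1$ such that $k=\frac12(\D+L)+\epsilon$ satisfies $\D_e-k>d$ for all $e$. Put $H_e=G_e\,e^{k\ell}$. The inequalities above give
\begin{equation}\label{onevertex}
K^\beta(0;X_2)\prod_eG_e\leq K^\beta(0;X_1)\,(z_1^\epsilon+z_1^L)\prod_e\f{H_e}{Z_e^{1-q_e}}.
\end{equation}
We now sum the right side over all windings, which replaces $H_e$ by its image sum $H_e^\beta$.

\head{One line:} Let $N_R(Y)$ be the number of images of $X=(z,y)$ within distance $R$ of $Y$. Its integral over thermal AdS is the volume $v(R)$ of a ball in AdS. Any two such images are within $2R$ of each other, so $N_R\leq1+2z\sinh R$. Therefore
\begin{equation}\label{NR}
\|N_R\|_{1/q}\leq\max(1,z)^{1-q}\,(1+2\sinh R)^{1-q}\,v(R)^q .
\end{equation}
For some $\epsilon'>0$ we have $H_e\leq C\bar H$, with the decreasing function $\bar H(\ell)=\ell^{1-d}e^{-(d+\epsilon')\ell}$. Thus $H_e^\beta\leq C\int dR\,|\bar H'(R)|\,N_R$. We apply Minkowski's inequality and \eqref{NR} with $q=q_e$. At small $R$ the integrand behaves as $R^{(d+1)q_e-d}$, which is integrable since $q_e>\f{d-1}{d+1}$. At large $R$ it decays exponentially. Hence
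\begin{equation}
\sup_X\int dY\left(\f{H^\beta_e(X,Y)}{Z_e^{1-q_e}}\right)^{1/q_e}<\infty .
\end{equation}

\head{The full diagram:} Use \eqref{amgm} with $F_e=H_e^\beta/Z_e^{1-q_e}$, and integrate each tree from its leaves towards $X_1$. By \eqref{onevertex} and \eqref{KK},
\begin{equation}
\cW^{\rm th}\leq C\int dX_1\,K^\beta(x;X_1)K^\beta(0;X_1)(z_1^\epsilon+z_1^L)\leq C\sum_{m\in\mathbb Z}\left(|x-m\he|^{\epsilon-2\D}+|x-m\he|^{L-2\D}\right).
\end{equation}
This is finite for $L<2\D-1$.

\begin{thebibliography}{99}

\bibitem{Iliesiu} L.~Iliesiu, M.~Kolo\u{g}lu, R.~Mahajan, E.~Perlmutter and D.~Simmons-Duffin, ``The Conformal Bootstrap at Finite Temperature,'' JHEP \textbf{10} (2018) 070 [arXiv:1802.10266].

\bibitem{AKZ} L.~F.~Alday, M.~Kolo\u{g}lu and A.~Zhiboedov, ``Holographic correlators at finite temperature,'' JHEP \textbf{06} (2021) 082 [arXiv:2009.10062].

\bibitem{Barrat1} J.~Barrat, D.~N.~Bozkurt, E.~Marchetto, A.~Miscioscia and E.~Pomoni, ``The analytic bootstrap at finite temperature,'' arXiv:2506.06422.

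\bibitem{Barrat2} J.~Barrat, D.~N.~Bozkurt, E.~Marchetto, A.~Miscioscia and E.~Pomoni, ``Analytic thermal bootstrap in momentum space: From thermal OPE to QNMs,'' arXiv:2607.24919.

\bibitem{Guo} Y.~Guo, Z.~Li and T.~Shen, ``Thermal Polyakov bootstrap,'' arXiv:2609.28627.

\bibitem{Buric} I.~Buri\'c, F.~Mangialardi, F.~Russo, V.~Schomerus and A.~Vichi, ``Thermal One-point Functions and Asymptotic CFT Data: QFT in AdS,'' arXiv:2606.17167.

\bibitem{Kakkar} A.~Kakkar, ``Thermal AdS two-point functions and loop induced effective one-point vertices,'' arXiv:2610.20535.

\bibitem{Penedones} J.~Penedones, ``Writing CFT correlation functions as AdS scattering amplitudes,'' JHEP \textbf{03} (2011) 025 [arXiv:1011.1485].

\bibitem{Cardona} C.~Cardona, ``Mellin-(Schwinger) representation of One-loop Witten diagrams in AdS,'' arXiv:1708.06339.

\bibitem{Herderschee} A.~Herderschee, ``Feynman-like parameterizations of (anti-)de Sitter Witten diagrams for all masses at any loop order,'' arXiv:2509.02699.

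\bibitem{Gopakumar} R.~Gopakumar, ``From free fields to AdS -- II,'' arXiv:hep-th/0402063.

\bibitem{Duffin} R.~J.~Duffin, ``The extremal length of a network,'' J. Math. Anal. Appl. \textbf{5} (1962) 200.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press (2016).

\bibitem{Nakanishi} N.~Nakanishi, \emph{Graph Theory and Feynman Integrals}, Gordon and Breach (1971).

\bibitem{Brochet} H.~Brochet, M.~Haensch, J.~Henn, B.~Hollering, P.~Raman, Q.~Yang and S.~Zoia, ``The Stieltjes Bootstrap for Feynman Integrals,'' arXiv:2609.37536.

\bibitem{BB} J.~Bros and D.~Buchholz, ``Axiomatic analyticity properties and representations of particles in thermal quantum field theory,'' arXiv:hep-th/9606046.

\bibitem{GST} S.~Giombi, C.~Sleight and M.~Taronna, ``Spinning AdS Loop Diagrams: Two Point Functions,'' JHEP \textbf{06} (2018) 030 [arXiv:1708.08404].

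\bibitem{UD} N.~I.~Usyukina and A.~I.~Davydychev, ``An approach to the evaluation of three- and four-point ladder diagrams,'' Phys. Lett. B \textbf{298} (1993) 363.

\bibitem{FKPS} A.~L.~Fitzpatrick, J.~Kaplan, D.~Poland and D.~Simmons-Duffin, ``The Analytic Bootstrap and AdS Superhorizon Locality,'' JHEP \textbf{12} (2013) 004 [arXiv:1212.3616].

\bibitem{KZ} Z.~Komargodski and A.~Zhiboedov, ``Convexity and Liberation at Large Spin,'' JHEP \textbf{11} (2013) 140 [arXiv:1212.4103].

\bibitem{Liu} J.~Liu, E.~Perlmutter, V.~Rosenhaus and D.~Simmons-Duffin, ``$d$-dimensional SYK, AdS Loops, and $6j$ Symbols,'' JHEP \textbf{03} (2019) 052 [arXiv:1808.00612].

\bibitem{Linde} A.~D.~Linde, ``Infrared problem in the thermodynamics of the Yang-Mills gas,'' Phys. Lett. B \textbf{96} (1980) 289.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer (1983).

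\bibitem{Freedman} D.~Z.~Freedman, S.~D.~Mathur, A.~Matusis and L.~Rastelli, ``Correlation functions in the CFT$_d$/AdS$_{d+1}$ correspondence,'' Nucl. Phys. B \textbf{546} (1999) 96 [arXiv:hep-th/9804058].

\bibitem{Edmonds} J.~Edmonds, ``Matroids and the greedy algorithm,'' Math. Programming \textbf{1} (1971) 127.

\end{thebibliography}
\end{document}
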